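\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\AG}{{\mathfrak A}}
\newcommand{\AGl}{\AG_{loc}}
\newcommand{\CG}{{\mathfrak C}}
\newcommand{\DG}{{\mathfrak D}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\ds}{{\mathscr D}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\id}{{\mathbf 1}}
\newcommand{\TR}{{\rm Tr\,}}

\begin{document}

\title[The dissipative gap in semiconductors]{A short proof of the spectral gap for the dissipative dynamics in semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

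\subjclass{82B10, 81Q10, 47D07}


\begin{abstract}
A short proof is given of the theorem of Androulakis, Bellissard and Sadel on the spectrum of the Lindbladian for hopping electrons in a lightly doped semiconductor. This operator commutes with the change of sign of the Fermion field at any single site. If an observable is odd at some site, the thermal bath at that site acts on it as a scalar. If it is even at every site, the bath acts by resampling independent classical variables. These two facts show that zero is a simple eigenvalue and give the gap with the original constants. No eigenbasis is constructed.
\end{abstract}

\maketitle

\noindent {\footnotesize{\em \dots it is an error to believe that rigor in the proof is the enemy of simplicity.} (D. Hilbert \cite{Hi02})}


\section{Introduction}
\label{sec-intro}

\noindent This note concerns the model of dissipative transport proposed by Androulakis, Bellissard and Sadel \cite{ABS} for lightly doped semiconductors at very low temperature. Electrons sit on a random set of impurities and move between them at the rates of Mott's {\em variable range hopping}. Each impurity also exchanges electrons with a {\em thermal bath}, at a rate of order $\Gamma_\star$. The main result of \cite{ABS}, Theorem~5.5 there, describes the resulting Lindbladian in the GNS representation of the equilibrium state. Zero is a simple eigenvalue and the gap above it is at least $\Gamma_\star/2$. On the invariant subspace generated by the occupation numbers the gap is at least $\Gamma_\star$. The bath part has pure point spectrum. This result is restated as Theorem~\ref{th-main} below and is proved in full, for every configuration of the disorder.

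\vspace{.2cm}

\noindent The original proof, which appears to be the only one in the literature, has two stages. The operator is first constructed by means of a Leibniz formula, separate checks of invariance and symmetry, and a direct proof of closability. The bath part is then diagonalized. This requires an orthonormal basis of Fermionic monomials indexed by triples of disjoint finite sets, and the computation of the eigenvalue of each of them. The bath part alone is known as the {\em Fermi Ornstein-Uhlenbeck} generator. Its later studies, by Carlen and Maas \cite{CM17} and by Bertini, De Sole, Posta and Presilla \cite{BDP24,BDPP24}, also go through its eigenvectors or through its commutation relations with graded derivations.

\vspace{.2cm}

\noindent Here the first stage is reduced to the expansion of one inner product (Proposition~\ref{prop-form}), after which the Friedrichs theorem applies as it stands. The second stage is replaced by a symmetry: changing $a_x$ into $-a_x$ at a single site $x$ leaves both the state and the Lindbladian invariant. If an observable is odd under this change, the terms of the bath at $x$ that sandwich it between two jump operators vanish, and what remains is a scalar. This gives $\Gamma_\star/2$. If it is even at all sites, it is a function of independent Bernoulli variables, which the bath resamples. This gives $\Gamma_\star$. Neither case involves a monomial or a reordering of Fermion operators. The same symmetry gives the invariance of the subspace generated by the occupation numbers, including the question of domains. It also shows that the smaller constant $\Gamma_\star/2$ is needed only for odd observables (Remark~\ref{rem-even}).

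\vspace{.2cm}

\noindent The ingredients have a history. The formula for the Dirichlet form, and the idea of discarding the hopping terms by positivity, are in \cite{ABS}; such formulas are typical of quantum detailed balance \cite{Al76}. The separation of {\em populations} from {\em coherences} goes back to Davies \cite{Da74}. It was used to bound gaps of finite systems by Temme \cite{Te13}, and more recently in \cite{Ba25}. The sign changes are {\em weak symmetries} in the sense of Bu\v{c}a and Prosen \cite{BP12}. The closest precedent is the work of Essler and Piroli \cite{EP20} (see also \cite{RE21}). For the quantum exclusion process on a finite chain, they split the observables according to the sites at which they are off-diagonal, and they bound the decay rate of the off-diagonal sectors. The inequality used for the populations is that of Efron and Stein \cite{ES81}, and its one-line proof is included. The contribution of this note is to observe that such a splitting makes the diagonalization in \cite{ABS} unnecessary, in infinite volume and at no cost in the constants.

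\vspace{.2cm}

\noindent Apart from the definition of the model, nothing from \cite{ABS} is assumed. The only outside results used are the matrix description of the CAR algebra and the Friedrichs theorem, both recalled below. The other theorems of \cite{ABS} deal with the semigroup on the $C^\ast$-algebra and its action on arbitrary states, with complete positivity, and with the dependence on the disorder. They are neither needed nor reproved here.


\section{Description of the Model}
\label{sec-model}

\subsection{Observables}

\noindent The disorder $\omega$ is fixed once and for all and is dropped from the notation. It consists of a set $\Ll\subset\ZM^d$ of impurity sites and of real energies $(\epsilon_x)_{x\in\Ll}$. Let $\AG$ be the $C^\ast$-algebra generated by operators $a_x$ and $a_x^\dag=a_x^\ast$, $x\in\Ll$, with
$$
\{a_x,a_y\}=0\,,\qquad \{a_x,a_y^\dag\}=\delta_{xy}\id\,,
$$
where $\{A,B\}=AB+BA$. Its grading is the $\ast$-automorphism $\sigma$ given by $\sigma(a_x)=-a_x$. The occupation numbers are the commuting projections $n_x=a_x^\dag a_x$.

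\vspace{.1cm}

\noindent For a finite set $\Lambda\subset\Ll$, let $\AG_\Lambda$ and $\CG_\Lambda$ be the unital $\ast$-algebras generated by the $a_x$ and by the $n_x$ respectively, with $x\in\Lambda$. Their unions over $\Lambda$ are denoted by $\AGl$ and $\CG_{loc}$. The Jordan-Wigner transformation \cite{BrRo2} identifies $\AG_\Lambda$ with $M_2(\CM)^{\otimes\Lambda}$ and $\CG_\Lambda$ with the diagonal matrices, that is, with the functions on $\{0,1\}^\Lambda$. In particular, an element of $\AG_\Lambda$ commuting with every $n_x$ belongs to $\CG_\Lambda$.

\subsection{Equilibrium State}

\noindent At inverse temperature $\beta$ and chemical potential $\mu$, the equilibrium state is given by
$$
\rho(A)=\TR(W_\Lambda A)\quad (A\in\AG_\Lambda)\,,\qquad
W_\Lambda=\frac{e^{-\beta F_\Lambda}}{\TR e^{-\beta F_\Lambda}}\,,\qquad
F_\Lambda=\sum_{x\in\Lambda}(\epsilon_x-\mu)\,n_x\,.
$$
These formulas are consistent in $\Lambda$, because $W_\Lambda$ is a tensor product of one-site density matrices. On $\CG_\Lambda$, the state $\rho$ is the product of the Bernoulli measures with parameters $p_x=(1+e^{\beta(\epsilon_x-\mu)})^{-1}$. Since $W_\Lambda$ is even, $\rho\circ\sigma=\rho$.

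\vspace{.1cm}

\noindent Since $W_\Lambda$ is invertible, $\langle A|B\rangle=\rho(A^\ast B)$ is an inner product on $\AGl$. Its norm is denoted by $\|\cdot\|_\rho$. The completion $\Hh$ is the GNS space, and its cyclic vector is $\xi=\id$. Let $\Kk$ be the orthogonal complement of $\xi$ in the closure of $\CG_{loc}$. Thus $\Kk$ is the closure of
$$
V_\emptyset=\{f\in\CG_{loc}\,;\,\rho(f)=0\}\,.
$$

\subsection{Jump Operators}

\noindent The bath is treated as one more site $\star$, with the conventions $a_\star=a_\star^\dag=\id$ and $\epsilon_\star=\mu$. For distinct $x,y\in\Ll\cup\{\star\}$, the rate of the jump from $x$ to $y$ is
$$
\Gamma_{x\to y}=e^{-\beta(\epsilon_y-\epsilon_x)^+}\times
\begin{cases}
\Gamma_0\,Z^{-1}e^{-|x-y|/r} & \mbox{if } x,y\in\Ll\,,\\
\Gamma_\star & \mbox{if } \star\in\{x,y\}\,,
\end{cases}
$$
where $\Gamma_0,Z,r,\Gamma_\star$ are positive constants and $t^+=\max(t,0)$. Only three properties of these nonnegative rates will be used, and all three are immediate.

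\begin{itemize}
\item[R1-] Detailed balance: $e^{-\beta\epsilon_x}\,\Gamma_{x\to y}=e^{-\beta\epsilon_y}\,\Gamma_{y\to x}$.
\item[R2-] For each $x\in\Ll$, $\sum_y(\Gamma_{x\to y}+\Gamma_{y\to x})<\infty$.
\item[R3-] For each $x\in\Ll$, $\kappa_x:=\Gamma_{x\to\star}+\Gamma_{\star\to x}\geq\Gamma_\star$.
\end{itemize}

\noindent When a jump $x\to y$ is fixed, write $v=a_y^\dag a_x$. Write also $A'=\sigma(A)$ if $\star\in\{x,y\}$ and $A'=A$ otherwise. The reversed jump has $v^\ast$ in place of $v$. Set
\begin{equation}
\label{eq-jump}
\DG_{x\to y}(A)=\Gamma_{x\to y}\Big(\frac12\{v^\ast v,A\}-v^\ast A'v\Big)\,,
\qquad
\DG_{xy}=\DG_{x\to y}+\DG_{y\to x}\,.
\end{equation}
The dissipation operator of \cite{ABS} and its bath part are
$$
\DG=\sum_{\{x,y\}\subset\Ll\cup\{\star\}}\DG_{xy}\,,
\qquad\qquad
\DG^\star=\sum_{x\in\Ll}\DG_{x\star}\,.
$$
If $A\in\AG_\Lambda$ and $x,y\notin\Lambda$, then $A'v=vA$ and $v^\ast v$ commutes with $A$, so that $\DG_{xy}(A)=0$. By [R2], both sums therefore converge in norm on each local observable. They define operators from $\AGl$ into $\Hh$, and both annihilate $\id$.

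\vspace{.1cm}

\noindent Setting the hopping rates equal to zero preserves [R1-R3] and turns $\DG$ into $\DG^\star$. Hence whatever is proved below for $\DG$ holds for $\DG^\star$ as well.


\section{Dissipative Dynamics}
\label{sec-diss}

\subsection{The Dirichlet Form}

\noindent Let $\nabla_{x\to y}A=vA-A'v$ be the graded commutator of $v$ with $A$.

\begin{proposition}
\label{prop-form}
Each $\DG_{xy}$ is symmetric and positive on $\AGl$. More precisely,
$$
2\,\langle A|\DG_{xy}(B)\rangle=
\Gamma_{x\to y}\langle\nabla_{x\to y}A|\nabla_{x\to y}B\rangle+
\Gamma_{y\to x}\langle\nabla_{y\to x}A|\nabla_{y\to x}B\rangle\,.
$$
\end{proposition}

\noindent {\bf Proof: } Take $\Lambda$ so large that $A,B,v\in\AG_\Lambda$. Then $W_\Lambda v^\ast=e^{\beta(\epsilon_y-\epsilon_x)}v^\ast W_\Lambda$. By [R1] and the cyclicity of the trace,
$$
\Gamma_{x\to y}\,\rho(v^\ast C)=\Gamma_{y\to x}\,\rho(Cv^\ast)\,,\qquad C\in\AG_\Lambda\,.
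$$
Write $\nabla=\nabla_{x\to y}$, so that $(\nabla A)^\ast=A^\ast v^\ast-v^\ast A'^\ast$. This gives
\begin{align*}
\Gamma_{x\to y}\langle\nabla A|\nabla B\rangle
&=\Gamma_{x\to y}\,\rho\big(A^\ast v^\ast\nabla B\big)
 -\Gamma_{y\to x}\,\rho\big(A'^\ast(\nabla B)v^\ast\big)\\
&=\big\langle A\,\big|\,\Gamma_{x\to y}(v^\ast vB-v^\ast B'v)
 +\Gamma_{y\to x}(Bvv^\ast-vB'v^\ast)\big\rangle\,,
\end{align*}
where $\rho(C)=\rho(C')$ was applied to the last term. Adding the same identity for the reversed jump yields $2\langle A|\DG_{xy}(B)\rangle$.
\hfill $\Box$

\vspace{.2cm}

\noindent Thus $\DG$ is positive and symmetric on the dense domain $\AGl$. The Friedrichs theorem \cite[Theorem~X.23]{RS2} states that the form of such an operator is closable, and that its closure is the form of a positive self-adjoint extension of the operator. Let $\overline{\Qq}$ be the closure of
$$
\Qq(A,B)=\langle A|\DG(B)\rangle\,,\qquad A,B\in\AGl\,.
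$$
Let $\ds$ be the associated operator, and let $\ds^\star$ be obtained in the same way from $\DG^\star$. By Proposition~\ref{prop-form}, $\Qq$ is the form that is closed in \cite[Theorem~4.9]{ABS}, so these are the operators $\ds_\omega$ and $\ds_\omega^\star$ of that paper.

\subsection{A Local Symmetry}

\noindent For $z\in\Ll$, let $u_z=\id-2n_z$ and $U_z(A)=u_zAu_z$. The element $u_z$ is a self-adjoint unitary, and
\begin{equation}
\label{eq-u}
u_za_z=a_z=-a_zu_z\,,\qquad a_z^\dag u_z=a_z^\dag=-u_za_z^\dag\,.
\end{equation}
Hence the automorphism $U_z$ changes the sign of $a_z$ and fixes the other $a_x$. For a nonempty finite set $X\subset\Ll$, let
$$
V_X=\{A\in\AGl\,;\,U_z(A)=-A\mbox{ for }z\in X\,,\;U_z(A)=A\mbox{ for }z\notin X\}\,.
$$
Recall that $V_\emptyset$ consists of the centered elements of $\CG_{loc}$.

\begin{proposition}
\label{prop-sectors}
The space $\Hh$ is the orthogonal sum of $\CM\xi$ and of the closures $\overline{V_X}$, where $X$ runs through all finite subsets of $\Ll$. Each $\overline{V_X}$ reduces $\ds$. If $\Qq(A,A)\geq c\|A\|_\rho^2$ on $V_X$, then $\ds\geq c$ on $\overline{V_X}$.
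\end{proposition}

\noindent {\bf Proof: } 1)- On $\AG_\Lambda$ the $U_z$ are commuting involutions, trivial for $z\notin\Lambda$, and their common fixed space is $\CG_\Lambda$. So $\AGl$ is the direct sum of $\CM\id$ and the $V_X$.

\vspace{.1cm}

\noindent Since $u_z$ commutes with $W_\Lambda$, the state $\rho$ is $U_z$-invariant. Since $U_z$ commutes with $\sigma$ and $U_z(v)=\pm v$, eq.~\eqref{eq-jump} shows that $U_z$ commutes with every $\DG_{xy}$. Thus $U_z$ preserves both the inner product and $\Qq$, and its eigenvectors with opposite eigenvalues are orthogonal for both. The same holds for $\id$ and $V_\emptyset$, because $\DG(\id)=0$. Hence the direct sum is orthogonal for both forms.

\vspace{.1cm}

\noindent 2)- It follows that the orthogonal projection $\Pi$ onto $\overline{V_X}$ maps $\AGl$ onto $V_X$, satisfies $\Qq(A,\Pi B)=\Qq(\Pi A,B)$, and is a contraction for the form norm. By continuity, $\Pi$ preserves the domain of $\overline{\Qq}$, and both this identity and the lower bound extend to $\overline{\Qq}$. For $\psi$ in the domain of $\ds$ and $\phi$ in that of $\overline{\Qq}$, this gives
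$$
\overline{\Qq}(\phi,\Pi\psi)=\overline{\Qq}(\Pi\phi,\psi)=\langle\phi|\Pi\ds\psi\rangle\,.
$$
Therefore $\Pi\psi$ is in the domain of $\ds$, and $\ds\Pi\psi=\Pi\ds\psi$.
\hfill $\Box$


\section{The return to equilibrium}
\label{sec-return}

\noindent It remains to see how the bath at one site acts on these subspaces. For $x\in\Lambda$, let $\EM_x$ be the operator on $\CG_\Lambda$ that averages over the variable $n_x$. Since $\rho$ is a product measure on $\CG_\Lambda$, the $\EM_x$ are commuting orthogonal projections, and their product is the map $f\mapsto\rho(f)\id$.

\begin{lemma}
\label{lem-bath}
(i) If $A\in\AGl$ and $U_x(A)=-A$, then $\DG_{x\star}(A)=\frac12\kappa_xA$.

\vspace{.1cm}

\noindent (ii) If $f\in\CG_\Lambda$ and $x\in\Lambda$, then $\DG_{x\star}(f)=\kappa_x(f-\EM_xf)$.
\end{lemma}

\noindent {\bf Proof: } With the index $x$ omitted from $a,n,u$, eq.~\eqref{eq-jump} reads
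$$
\DG_{x\star}(A)=
\Gamma_{x\to\star}\Big(\frac12\{n,A\}-a^\dag\sigma(A)a\Big)+
\Gamma_{\star\to x}\Big(\frac12\{\id-n,A\}-a\,\sigma(A)a^\dag\Big)\,.
$$

\noindent (i) The hypothesis means $\{u,A\}=0$, that is, $\{n,A\}=A=\{\id-n,A\}$. It also holds for $B=\sigma(A)$. By eq.~\eqref{eq-u}, $a^\dag Ba=a^\dag uBua=-a^\dag Ba$ and $aBa^\dag=auBua^\dag=-aBa^\dag$. So these two terms vanish, and $\frac12\kappa_xA$ is left.

\vspace{.1cm}

\noindent (ii) Write $f=f_0(\id-n)+f_1n$ with $f_0,f_1\in\CG_{\Lambda\setminus\{x\}}$. Then $a^\dag fa=f_0n$ and $afa^\dag=f_1(\id-n)$. By [R1], $\Gamma_{\star\to x}=\kappa_xp_x$. Hence
$$
\DG_{x\star}(f)=(f_1-f_0)\big(\Gamma_{x\to\star}\,n-\Gamma_{\star\to x}(\id-n)\big)
=\kappa_x(f_1-f_0)(n-p_x)\,,
$$
and $(f_1-f_0)(n-p_x)=f-\EM_xf$.
\hfill $\Box$

\begin{theorem}[{\cite[Theorem~5.5]{ABS}}]
\label{th-main}
For every configuration of the disorder, the positive self-adjoint operators $\ds$ and $\ds^\star$ have the following properties.

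\vspace{.1cm}

\noindent (i) Their kernel is $\CM\xi$, and their spectrum is contained in $\{0\}\cup[\Gamma_\star/2,\infty)$.

\vspace{.1cm}

\noindent (ii) The subspace $\Kk$ reduces both of them, and on $\Kk$ they are bounded below by $\Gamma_\star$.

\vspace{.1cm}

\noindent (iii) The space $\Hh$ is spanned by eigenvectors of $\ds^\star$; that is, $\ds^\star$ has pure point spectrum.
\end{theorem}

\begin{rem}
\label{rem-return}
By the spectral theorem, (i) is the exponential return to equilibrium: for all $\psi\in\Hh$ and $t\geq0$,
$$
\big\|e^{-t\ds}\psi-\langle\xi|\psi\rangle\,\xi\big\|_\rho\leq e^{-t\Gamma_\star/2}\,\|\psi\|_\rho\,.
$$
\end{rem}

\noindent {\bf Proof of Theorem~\ref{th-main}: } By Proposition~\ref{prop-form}, any terms of $\DG$ may be discarded in a lower bound for $\Qq$.

\vspace{.1cm}

\noindent 1)- Let $A\in V_X$ with $X\neq\emptyset$. Lemma~\ref{lem-bath}~(i) and [R3] give
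\begin{equation}
\label{eq-coh}
\Qq(A,A)\geq\sum_{x\in X}\langle A|\DG_{x\star}(A)\rangle\geq|X|\,\frac{\Gamma_\star}{2}\,\|A\|_\rho^2\,.
\end{equation}

\noindent 2)- Let $f\in V_\emptyset\cap\CG_\Lambda$. The inequality $\sum_x(1-e_x)\geq1-\prod_xe_x$ holds for numbers $e_x\in\{0,1\}$, hence for commuting orthogonal projections. Lemma~\ref{lem-bath}~(ii) and [R3] then give
$$
\Qq(f,f)\geq\Gamma_\star\sum_{x\in\Lambda}\langle f|f-\EM_xf\rangle
\geq\Gamma_\star\langle f|f-\rho(f)\id\rangle=\Gamma_\star\|f\|_\rho^2\,.
$$
Since $\ds\xi=0$ and $\Kk=\overline{V_\emptyset}$, claims (i) and (ii) for $\ds$ follow from these two bounds and Proposition~\ref{prop-sectors}. The operator $\ds^\star$ is the special case of zero hopping rates.

\vspace{.1cm}

\noindent 3)- On $\AG_\Lambda$, the operator $\ds^\star$ equals $\sum_{x\in\Lambda}\DG_{x\star}$, which maps this finite dimensional space into itself and is symmetric. So $\AG_\Lambda$ is spanned by eigenvectors of $\ds^\star$. The union of the $\AG_\Lambda$ is dense in $\Hh$, which proves (iii).
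\hfill $\Box$

\begin{rem}
\label{rem-even}
On $\AG_\Lambda$ one has $\sigma=\prod_{z\in\Lambda}U_z$, so $\sigma=(-1)^{|X|}$ on $V_X$. By eq.~\eqref{eq-coh}, the bound $\Gamma_\star$ therefore holds on the closure of all centered even observables, and not only on $\Kk$.
\end{rem}

\begin{rem}
\label{rem-rates}
The proof used only [R1-R3]. It applies to any countable set of sites, to unbounded energies, and to a coupling $\Gamma_\star$ depending on $\epsilon_x$ and $\beta$ as in \cite[Remark~5.9]{ABS}, the bounds then involving its infimum. The constants cannot be improved uniformly in the temperature. Indeed, by Lemma~\ref{lem-bath}, $a_x$ and $n_x-p_x$ are eigenvectors of $\ds^\star$ with eigenvalues $\kappa_x/2$ and $\kappa_x$. In the model $\kappa_x=\Gamma_\star(1+e^{-\beta|\epsilon_x-\mu|})$, which tends to $\Gamma_\star$ as $\beta\to\infty$ whenever $\epsilon_x\neq\mu$.
\end{rem}


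\end{document}
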